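\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\tw}{tw}

\title{A short proof of the trade-off between spread and width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a tree decomposition, a vertex has \emph{spread} $s$ if it lies in exactly $s$ bags. Bodlaender, Groenland, Norin and Rahman proved that spread linear in the degree can always be combined with width $c\tw(G)$ if $c>3$, but not if $c<3$. We give a short, self-contained proof.
\begin{itemize}
\item For the upper bound, we add one rule to the usual separator recursion: each boundary vertex gives a token to a neighbour, and a vertex with $b$ tokens enters the bag. This yields width at most $(3+\frac{4}{b-1})\tw(G)$ and spread at most $b\,d(v)+1$.
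\item For the lower bound, we shorten the analysis of their construction and carry it out for maximum degree $3$.
\item We also reprove, in about a page, their theorem that every tree decomposition of the $(n\times n)$-grid of width $n+a-1$ has a vertex of spread $\Omega(n/a)$.
\end{itemize}
\end{abstract}

\section{Introduction}
A tree decomposition of minimum width may have to repeat some vertices many times, even when all degrees are small~\cite{DO}. The number of bags containing a vertex $v$ is called its \emph{spread}. For bounded width, the best one can hope for is spread linear in the degree $d(v)$, because $v$ shares a bag with each of its neighbours.

Wood~\cite{Wood} obtained spread at most $d(v)+1$ with width at most $14\tw(G)+13$, and asked how far the factor $14$ can be lowered.

\begin{problem}[Wood~\cite{Wood}]\label{prob}
Determine the infimum of those $c$ for which there is a constant $c'$ such that graphs of treewidth $k$ have tree decompositions of width at most $(c+o(1))k$ where the spread of every vertex $v$ is at most $c'(d(v)+1)$.
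\end{problem}

Bodlaender and Groenland~\cite{BG} placed the infimum between $2$ and $3$. Bodlaender, Groenland, Norin and Rahman~\cite{BGNR} then showed that it equals $3$. Our purpose is to give a simpler proof of this result, whose two halves are as follows.

\begin{theorem}[Theorem 3 in~\cite{BGNR}]\label{thm:upper}
Let $c>3$. For some $c'>0$, every graph $G$ has a tree decomposition of width at most $c\tw(G)$ where the spread of every vertex $v$ is at most $c'(d(v)+1)$.
\end{theorem}

\begin{theorem}[Theorem 4 in~\cite{BGNR}]\label{thm:lower}
Let $c<3$ and $c'>0$. Some graph $G$ has no tree decomposition of width at most $c\tw(G)$ where the spread of every vertex $v$ is at most $c'(d(v)+1)$.
\end{theorem}

The main new idea is a token rule, which reduces Theorem~\ref{thm:upper} to a single inequality about total weight (Section~\ref{sec:upper}). For Theorem~\ref{thm:lower} we keep the construction and the obstruction of~\cite{BGNR}, and reach the obstruction more directly (Section~\ref{sec:lower}).

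The longest proof in~\cite{BGNR} concerns a separate result, which settles a conjecture of Wood on square grids. It uses the Hex theorem and two families of auxiliary subgraphs called semigrids. In Section~\ref{sec:grid} we replace these by a count of columns. We get the constant $1/5$, where the proof in~\cite{BGNR} gives at most $1/600$.

\begin{theorem}[cf.\ Theorem 5 in~\cite{BGNR}]\label{thm:grid}
Let $n,a\geq 1$ be integers. If a tree decomposition of the $(n\times n)$-grid has width at most $n+a-1$, then some vertex has spread at least $n/(5a)$.
\end{theorem}

Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:grid} are independent of each other. We do not revisit the result of~\cite{BGNR} on average spread.

\paragraph*{Related work: bounded spread and the number of bags.}
Ding and Oporowski~\cite{DO} were the first to obtain spread linear in the degree, with constants at least exponential in the treewidth. If the spread has to be independent of the degree, then the width grows with the maximum degree $\Delta$. For treewidth $k$ and spread $2$, Bodlaender~\cite{Bod} achieved width $O(k\Delta^2)$, which Distel, Kaul, Kaul and Wood~\cite{DKKW} showed to be best possible. Close in spirit to Theorem~\ref{thm:grid}, Korhonen, Lokshtanov and Saurabh~\cite{KLS} proved that for $n\geq 8k$, tree decompositions of the $(k\times n)$-grid of width $k$ have $\Omega(kn)$ bags of size at least $k$.

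\section{Preliminaries}
Graphs are finite, simple and non-empty, and $[n]=\{1,\dots,n\}$. A set $A\subseteq V(G)$ is \emph{connected} if $G[A]$ is, and $N(A)$ is the set of vertices outside $A$ with a neighbour in $A$. We identify components with their vertex sets. For a function $w$ on $V(G)$ we write $w(A)=\sum_{v\in A}w(v)$.

A \emph{tree decomposition} of $G$ consists of a tree $T$ and a \emph{bag} $B_t\subseteq V(G)$ for each node $t$, such that the ends of every edge share a bag, and the nodes whose bags contain a given vertex form a non-empty subtree. Its \emph{width} is the largest bag size minus one, and $\tw(G)$ is the least possible width. Let $T_A$ be the set of nodes whose bags meet $A$. We use two basic facts.
\begin{itemize}
\item[(T1)] If $A$ is connected, then $T_A$ forms a subtree.
\item[(T2)] Let $U$ be the union of the bags of a subtree $T_0$, and let $K$ be a component of $G-U$. Then $T_K$ lies in one component of $T-T_0$, and $N(K)\subseteq B_t\cap B_{t'}$ for the edge $tt'$ joining $T_0$ to that component.
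\end{itemize}
Here (T2) follows from (T1), since each vertex of $N(K)$ occurs both in a bag of $T_0$ and in a bag of $T_K$.

The \emph{$(m\times n)$-grid} has vertex set $[m]\times[n]$, with two vertices adjacent when their Euclidean distance is $1$. Its \emph{columns} are the sets $\{x\}\times[n]$ and its \emph{rows} are the sets $[m]\times\{y\}$. It has treewidth $n$ for $m\geq n\geq 2$, and taking minors does not increase treewidth (see~\cite[Chapter 12]{Diestel}).

We need the balanced separator lemma of Robertson and Seymour~\cite{RS2} in the following form.

\begin{lemma}[Folklore]\label{lem:sep}
Let $\tw(G)\leq k$ and $w:V(G)\to\mathbb{R}_{\geq0}$. There is a non-empty set $X$ of at most $k+1$ vertices such that every component $D$ of $G-X$ satisfies $|N(D)|\leq k$ and $w(D)\leq w(V(G))/2$.
\end{lemma}
\begin{proof}
Take a tree decomposition of width at most $k$ with as few nodes as possible. No bag is contained in an adjacent bag, so bags are non-empty and adjacent bags share at most $k$ vertices. By (T2), the first inequality holds whenever $X$ is a bag.

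Suppose that for every node $t$, some component $D_t$ of $G-B_t$ has more than half of the weight. Let $t$ select its incident edge leading towards $T_{D_t}$. Some edge $tt'$ is selected by both ends. Then $D_t$ and $D_{t'}$ are disjoint, a contradiction.
\end{proof}

\section{Small spread by handing out tokens}\label{sec:upper}
Theorem~\ref{thm:upper} follows from the next statement by taking $c'=b\geq 1+4/(c-3)$.

\begin{theorem}\label{thm:tokens}
Let $b\geq2$ be an integer and let $\tw(G)\leq k$. Then $G$ has a tree decomposition of width at most $(3+\frac4{b-1})k$ where the spread of every vertex $v$ is at most $b\,d(v)+1$.
\end{theorem}

For comparison, the explicit bounds in~\cite[Section 3]{BGNR} are $(3+8/b)(k+1)$ on the width and $2b(d(v)+1)$ on the spread, for $b\geq5$.

Like the earlier proofs, ours starts from the classical recursion~\cite{RS13}. To decompose a connected set $C$, one forms a bag from the boundary $N(C)$ and a balanced separator, and continues with the components of what remains of $C$. Wood~\cite{Wood} had the idea of controlling the spread by also adding a new neighbour of each boundary vertex. In~\cite{BG,BGNR} the width is reduced by adding only a few such neighbours at a time. The boundary vertices then have to take turns. This is arranged through countdown marks, with a quota for each mark that is restored at every step, and a separate lemma turns the marking into a bound on the spread.

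We avoid taking turns. At every step, every boundary vertex adds a $1/b$ fraction of a neighbour, which we call a token, and the separator balances these fractions together with the boundary.

\begin{proof}[Proof of Theorem~\ref{thm:tokens}]
We may assume that $G$ is connected, since decompositions of the components can be joined by edges between their trees. We build a rooted tree $T$ from the top down. Each node $t$ has a connected \emph{region} $C_t\subseteq V(G)$, and the region of the root is $V(G)$. Initially there are no tokens, and a vertex keeps all tokens it receives. A node $t$ is processed as follows.
\begin{enumerate}
\item Each vertex of $N(C_t)$ gives one new token to an arbitrary neighbour in $C_t$.
\item Let $w_t(v)=1$ if $v\in N(C_t)$, let $w_t(v)=i/b$ if $v\in C_t$ now holds $i$ tokens, and let $w_t(v)=0$ otherwise. Apply Lemma~\ref{lem:sep} to $G$ and $w_t$ to obtain a set $X_t$.
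\item Put $B_t=\{v:w_t(v)\geq1\}\cup(X_t\cap C_t)$. Each component of $G[C_t\setminus B_t]$ becomes the region of a child of $t$.
\end{enumerate}
A child may have the same region as its parent. By construction,
\begin{equation}\label{eq:incl}
N(C_t)\subseteq B_t\subseteq C_t\cup N(C_t),\qquad\text{and}\qquad N(C_{t'})\subseteq B_t\ \text{ for every child $t'$ of $t$.}
\end{equation}
Siblings have disjoint regions, so the nodes whose regions contain a vertex $u$ form a path descending from the root. This path ends as soon as $u$ enters a bag, which happens at the latest when $u$ has collected $b$ tokens. Hence
\begin{equation}\label{eq:tokens}
\text{each vertex receives tokens at no more than $b$ nodes.}
\end{equation}

\emph{The result is a tree decomposition.}
The root bag is non-empty and $G$ is connected, so $N(C_t)\neq\emptyset$ at every other node $t$. Thus a token is given at each of these nodes, and $T$ is finite by~\eqref{eq:tokens}. Let $t_v$ be the last node whose region contains $v$. It is the only node $t$ with $v\in B_t\cap C_t$. At any other node $t$ with $v\in B_t$ we have $v\in N(C_t)$, so $v$ is also in the parent bag by~\eqref{eq:incl}. The bags containing $v$ therefore form a subtree. Now let $uv$ be an edge, with $t_u$ at least as deep as $t_v$. Either $t_u=t_v$, or $v\notin C_{t_u}$ and so $v\in N(C_{t_u})$. In both cases $u,v\in B_{t_u}$.

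\emph{Spread.}
At every node $t\neq t_v$ with $v\in B_t$, the vertex $v$ gives a token to one of its $d(v)$ neighbours. By~\eqref{eq:tokens} there are at most $b\,d(v)$ such nodes.

\emph{Width.}
Let $W=(2+\frac4{b-1})k$, which is the solution of $W=(1+\frac1b)(k+\frac W2)$. We show by induction that $w_t(V(G))\leq W$ for all $t$. At the root, all weights are zero. Suppose that the bound holds at $t$, and let $t'$ be a child of $t$ with region $C$. Since $C$ is connected and avoids $X_t$, it lies in a component $D$ of $G-X_t$. A vertex $v\in N(C)$ lies in $N(D)$ or in $D$. In the latter case $v\in B_t\setminus X_t$ by~\eqref{eq:incl}, so $w_t(v)\geq1$. Therefore
\[
|N(C)|+w_t(C)\leq |N(D)|+w_t(D)\leq k+\tfrac W2 .
\]
Exactly $|N(C)|$ tokens are given at $t'$, so
\[
w_{t'}(V(G))=\left(1+\tfrac1b\right)|N(C)|+w_t(C)\leq\left(1+\tfrac1b\right)\left(k+\tfrac W2\right)=W.
\]
This completes the induction. Every bag satisfies $|B_t|\leq w_t(V(G))+|X_t|\leq W+k+1$, so the width is at most $W+k=(3+\frac4{b-1})k$.
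\end{proof}

\section{Walls with shortcuts}\label{sec:lower}
We prove the lower bound in the stronger form stated in~\cite[Section 4]{BGNR}. Theorem~\ref{thm:lower} follows by taking $s\geq4c'$ and $n\geq 8/(3-c)$.

\begin{theorem}\label{thm:wall}
For all integers $s\geq1$ and $n\geq2$, there is a graph $G$ of maximum degree $3$ with $\tw(G)\geq n$ that has no tree decomposition of width at most $3\tw(G)-8$ where all spreads are at most $s$.
\end{theorem}

The graph is essentially that of~\cite{BGNR}, built on a wall instead of a grid as is suggested there. The obstruction, a bag that cuts every row three times, is also theirs.

\begin{proof}
Let $m$ be large compared with $n$ and $s$; implicit constants below depend only on $n$ and $s$. From the $(2m^2\times n)$-grid, delete the edges $(x,y)(x,y+1)$ with $x+y$ odd. Add a path $z_1\dots z_m$ of new vertices, join each $z_j$ to $(2jm,1)$, and add the edge $e=(1,n)(2m^2,n)$. The resulting graph $G$ has maximum degree $3$. The \emph{strips} $S_i=\{2i-1,2i\}\times[n]$, for $i\in[m^2]$, are connected, and so is $H=S_1\cup S_{m^2}$ because of $e$. Every vertex is within distance $2n+2m$ of some $z_j$, so $G$ has diameter $O(m)$.

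Contracting the row edges inside each strip shows that the $(m^2\times n)$-grid is a minor of $G$. Also $G-e$ is a minor of the $(2m^2\times(n+1))$-grid, with the extra row contracted to $z_1\dots z_m$. One edge adds at most $1$ to the treewidth, so $n\leq\tw(G)\leq n+2$. It therefore suffices to rule out a tree decomposition where all bags have fewer than $3n$ vertices and all spreads are at most $s$.

Suppose that there is one. Root its tree $T$ at a node of $T_H$, and let $r_i$ be the node of $T_{S_i}$ closest to the root. Since $|T_H|\leq s|H|=4ns$, the bags of $T_H$ meet only $O(1)$ strips. So there is an interval $I\subseteq[m^2]$ of size $\Omega(m^2)$ with $T_{S_i}\cap T_H=\emptyset$ for all $i\in I$.

We claim that the nodes $r_i$ with $i\in I$ lie on one path descending from the root. Otherwise there are $i<j$ in $I$ such that the lowest common ancestor $t$ of $r_i$ and $r_j$ differs from both. By (T1), $t$ lies in $T_{S_i\cup\dots\cup S_j}$, and hence not in $T_H$. Thus $T_H$, $T_{S_i}$ and $T_{S_j}$ lie in three different components of $T-t$. By (T1) again, $H$, $S_i$ and $S_j$ lie in three different components of $G-B_t$. Each of the $n$ rows visits $H,S_i,S_j,H$ in this order, so it meets $B_t$ at least three times. This contradicts $|B_t|<3n$ and proves the claim.

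Join the bags of the highest and the lowest of these nodes by a path $Q$ in $G$ with $O(m)$ vertices. By the claim and (T1), $T_{V(Q)}$ contains $r_i$ for every $i\in I$. It has $O(m)$ nodes, and each bag meets fewer than $3n$ strips. So $|I|=O(m)$, a contradiction for large $m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:grid}}\label{sec:grid}
Throughout this section $G$ is the $(n\times n)$-grid. Its \emph{sides} are the first and last rows, the first column $L$ and the last column $R$. A \emph{cross} is the union of a row and a column.

We use two ideas from~\cite[Section 5]{BGNR}: bags change slowly as long as adjacent ones share $n$ vertices, and a boundary can be bounded from below using disjoint pieces of rows and columns. The difference is that we merge a whole subtree of slowly changing bags into one set $U$, rather than following a semigrid through the tree. We then need only the following lemma.

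\begin{lemma}\label{lem:grid}
Let $U\subseteq V(G)$ meet every cross, and suppose that $|N(K)|<n$ for every component $K$ of $G-U$. If $|U|=n+q$, then $n\leq3q+2$.
\end{lemma}
\begin{proof}
No component $K$ of $G-U$ meets two opposite sides. Indeed, if $K$ meets $L$ and $R$, say, then it meets every column. Some column avoids $N(K)$ and so is contained in $K$. Then $K$ meets every row, and likewise contains a row. So $K$ contains a cross, which is impossible.

In particular $U$ meets every column, so at most $q$ columns contain more than one vertex of $U$. It remains to show that at most $2q+2$ columns contain exactly one. Let $(x,y)$ be the only vertex of $U$ in its column. We show that $x-1\leq q$ or $n-x\leq q$.

Let $K^+$ and $K^-$ be the components of $G-U$ containing $\{(x,j):j>y\}$ and $\{(x,j):j<y\}$, respectively, where an empty part gives the empty set. If neither meets $R$, then every row contains a vertex of $U$ in column $x$ or to its right. Each of the first $x-1$ columns contains a further vertex of $U$, so $x-1\leq q$. Symmetrically, if neither meets $L$, then $n-x\leq q$.

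In the remaining case we may assume, after a reflection, that $K^+$ meets $L$ and $K^-$ meets $R$. Each of the first $x$ columns meets both $K^+$ and $U$, and so contains a vertex of $N(K^+)$. Since $K^+$ avoids $R$, each row $j>y$ contains a vertex of $N(K^+)$ strictly to the right of column $x$. The same count applies to $K^-$, rotated by a half-turn. Hence
\[
|N(K^+)|\geq x+(n-y)\qquad\text{and}\qquad |N(K^-)|\geq (n-x+1)+(y-1).
\]
The right-hand sides add up to $2n$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Consider a tree decomposition with bags of size at most $n+a$, and let $s$ be the largest spread. Crosses are connected and intersect pairwise. By (T1) and the Helly property of subtrees, some bag $B_r$ meets them all; this is the standard bramble argument~\cite{ST}. Delete from $T$ all edges $tt'$ with $|B_t\cap B_{t'}|<n$. Let $T_0$ be the component containing $r$, and let $U$ be the union of its bags. By (T2), Lemma~\ref{lem:grid} applies to $U$. Across an edge of $T_0$, a bag loses at most $a$ vertices and gains at most $a$ vertices.

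If $T_0$ has at most $s$ nodes, then $|U|\leq(n+a)+(s-1)a=n+sa$, and the lemma gives $n\leq3sa+2\leq5sa$.

Otherwise, grow a subtree of $T_0$ with $s+1$ nodes, starting from an edge and adding one node at a time. Its bags have at least $n-(s-1)a$ vertices in common. No vertex lies in $s+1$ bags, so $n\leq(s-1)a$. In both cases $s\geq n/(5a)$.
\end{proof}

\section{Conclusion}
\paragraph*{Computing the decomposition.}
Suppose that a tree decomposition of width $k$ is given. After merging nested adjacent bags, each set $X_t$ in Section~\ref{sec:upper} can be found by trying all bags. For connected $G$, the tree we build has at most $b|V(G)|+1$ nodes by~\eqref{eq:tokens}. So the construction takes time polynomial in $b$ and the size of the input.

\paragraph*{The boundary case.}
Taking $b=4k+2$ in Theorem~\ref{thm:tokens} gives width at most $3k$, but with a bound on the spread that grows with $k$. It is asked in~\cite{BGNR} whether graphs of maximum degree $3$ always admit width $3\tw(G)+O(1)$ together with spread $O(1)$. Our arguments do not decide this.

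\begin{thebibliography}{99}

\bibitem{Bod}
H.~L. Bodlaender. A note on domino treewidth.
\emph{Discrete Math. Theor. Comput. Sci.}, 3(4):141--150, 1999.

\bibitem{BG}
H.~L. Bodlaender and C.~Groenland. Trade-off between spread and width for tree decompositions.
In \emph{WG 2026}, volume 376 of \emph{LIPIcs}, pages 9:1--9:16, 2026.

\bibitem{BGNR}
H.~L. Bodlaender, C.~Groenland, S.~Norin and N.~Rahman. Trade-off between spread and width for tree decompositions.
arXiv:2601.04040, 2026.

\bibitem{Diestel}
R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{DO}
G.~Ding and B.~Oporowski. Some results on tree decomposition of graphs.
\emph{J. Graph Theory}, 20(4):481--499, 1995.

\bibitem{DKKW}
M.~Distel, N.~Kaul, R.~Kaul and D.~R. Wood. Tree-partitions and small-spread tree-decompositions.
arXiv:2604.05690, 2026.

\bibitem{KLS}
T.~Korhonen, D.~Lokshtanov and S.~Saurabh. Courcelle's theorem in truly linear FPT.
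arXiv:2607.11230, 2026.

\bibitem{RS2}
N.~Robertson and P.~D. Seymour. Graph minors. II. Algorithmic aspects of tree-width.
\emph{J. Algorithms}, 7(3):309--322, 1986.

\bibitem{RS13}
N.~Robertson and P.~D. Seymour. Graph minors. XIII. The disjoint paths problem.
\emph{J. Combin. Theory Ser. B}, 63:65--110, 1995.

\bibitem{ST}
P.~D. Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width.
\emph{J. Combin. Theory Ser. B}, 58(1):22--33, 1993.

\bibitem{Wood}
D.~R. Wood. Tree decompositions with small width, spread, order and degree.
arXiv:2509.01140, 2025.

\end{thebibliography}
\end{document}
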